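# Low-x scaling down to photoproduction: the scaling variable of the generalized vector dominance/colour-dipole picture from $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-$x$ scaling law for $\sigma_{\gamma^*p}(W^2,Q^2)$ for a general saturating two-gluon-exchange dipole cross section and a general soft $q\bar q$ interaction, which may be confining and non-local. The interaction acts through the substitution $Q^2\to\hat Q^2$, where $\ln\hat Q^2$ is given by the hadronic vacuum polarization. The relative error is $O((m^2/\Lambda^2)\ln(\Lambda^2/m^2))$, uniformly for all $Q^2\ge0$, with $m$ a hadronic mass and $\Lambda(W^2)\gg m$ the saturation scale. One explicit correction term removes the logarithm. The variable $\hat Q^2/\Lambda^2$ is unique. The customary variable $(Q^2+m_0^2)/\Lambda^2$ is correct beyond the leading logarithm only if $R_{e^+e^-}(s)$ is a step function. For any other $R_{e^+e^-}(s)$, no one-variable scaling law can in general have an error of smaller order than ours.

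## 1 Introduction

The colour-dipole description [1] of deep-inelastic scattering at low $x\cong Q^2/W^2$ meets two facts.

i) The data for $\sigma_{\gamma^*p}$ lie close to a function of one variable [2,3]. Photoproduction is included [2] by choosing

$$\eta=\frac{Q^2+m_0^2}{\Lambda^2(W^2)}.\tag{1.1}$$

ii) At low $Q^2$ the photon fluctuates into confined, resonating states. The dimensional argument that gives scaling for free massless quarks does not apply there.

Cvetič, Schildknecht, Surrow and Tentyukov [4] derived approximate scaling in $\eta$ in the generalized vector dominance/colour-dipole picture (GVD/CDP). They took a $\delta$-function for the distribution of the gluon momentum, and represented confinement by a fitted cut $M_{q\bar q}\ge m_0$ on free quark pairs. Kuroda and Schildknecht [5] later obtained the limiting forms $\ln(1/\eta)$ and $1/\eta$ without a specific dipole cross section. The variable (1.1), or an effective quark mass, remains in use [6].

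In this paper both simplifications are removed and the error is bounded. We find that (1.1) must be replaced by

$$\hat\eta=\frac{\hat Q^2}{\Lambda^2(W^2)},\qquad \hat Q^2=\hat m^2\exp\left[\frac{Q^2}{R_\infty}\int\frac{ds\,R(s)}{s(s+Q^2)}\right].\tag{1.2}$$

Here $R(s)\equiv R_{e^+e^-}(s)$, and $R_\infty=3\sum Q_i^2$ for the flavours considered. The constant $\hat m^2$ is fixed by $\hat Q^2/Q^2\to1$ for $Q^2\to\infty$, so $\hat Q^2$ has no free parameter.

Two earlier ideas lie behind (1.2). One is Gribov's relation between absorption on a black target and $R(s)$ [7,8]. The other is the proposal of Dosch, Gousset and Pirner [9] to imitate confinement by a shifted free wave function, with the shift taken from the two-point function.

Section 2 states the assumptions and derives the substitution rule. Section 3 gives the scaling law and proves its uniqueness and optimality. Section 4 concludes. The estimates are proved in the appendices.

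## 2 The GVD/CDP for an interacting $q\bar q$ pair

### 2.1 Generalities

Let $z$ be the light-cone fraction of the quark and $y=z(1-z)$. We rescale the quark momentum, the gluon momentum and the dipole size:

$$\vec k=\vec k_\perp/\sqrt y,\qquad \vec l=\vec l_\perp/\sqrt y,\qquad \vec\zeta=\sqrt y\,\vec r_\perp .$$

Then $k^2$ is the squared mass of a free massless pair. Scalar products and the norm $\|\cdot\|$ refer to $\int_0^1dz\int d^2k/\pi$, with spin and flavour summed.

**The dipole cross section.** Two-gluon exchange has the form

$$\sigma_{(q\bar q)p}=\sigma^{(\infty)}(W^2)\,(1-S),\qquad S=\int\nu_z(dl)\,J_0(l\zeta),\tag{2.1}$$

where $\nu_z$ is a probability distribution that may depend on $z$ and $W$. We assume that, for some constant $A\ge1$,

$$\nu_z(l^2\le t)\le\frac{A\,t}{\Lambda^2}\quad\text{for all }t,z,\qquad \int dz\int\nu_z(dl)\ln\Big(1+\frac{l^2}{\Lambda^2}\Big)<\infty.\tag{2.2}$$

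The ansatz of [4] is $l=\Lambda$. The Gaussian model of [10] also obeys (2.2), and power-like tails at large $l$ are allowed.

**The photon.** For the polarizations $a=T,L$ define the free wave functions

$$u_{T,P}=e_T(z)\frac{k_1+ik_2}{k^2+P^2},\qquad u_{L,P}=\frac{e_L(z)}{k^2+P^2}.\tag{2.3}$$

The spin-flavour vectors satisfy $|e_T|^2=w_T=\frac32(1-2y)$ and $|e_L|^2=w_L=6y$. Both weights integrate to one. Since $\|u_{T,P}\|$ diverges logarithmically, we also use the norms

$$\|f\|_N=\|(1+k^2/N^2)^{-1/2}f\|.$$

The pair propagates with a self-adjoint mass-squared operator $H=k^2+V$. It may act differently on the two polarizations, which carry different angular momenta. The pointlike photon vertex $j_a^0=(k^2+P^2)u_{a,P}$ may acquire a soft part $j'_a$. For a hadronic mass $m$ and a constant $b\ge1$ we assume:

* **(H1) Mass gap.** $H\ge m^2$, and $\|k^2v\|\le b\|Hv\|$ on the domain of $H$.
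* **(H2) Soft interaction.** $\|Vu_{a,P}\|_N\le b\,m^2\|u_{a,P}\|_N$ for $N\ge P\ge m$.
* **(H3) Soft vertex.** $\|Hj'_T\|\le b\,m^4$ and $\|Hj'_L\|\le b\,m^3$.

The relation $H=k^2+V$ is needed only on the differences $u_{a,P}-u_{a,P'}$, tested against the domain of $H$. The interaction need not be local or conserve $z$.

By (H1), $k^2\le bH$ as quadratic forms. The propagator $G=(H+Q^2)^{-1}$ therefore acts on every $f$ with $\|f\|_N<\infty$. The vector-dominance state $G(j_a^0+j'_a)$ is given by

$$\chi_a(Q^2)=u_{a,P}+G\big[(P^2-Q^2-V)u_{a,P}+j'_a\big].\tag{2.4}$$

This does not depend on $P\ge m$, because $v=u_{a,P}-u_{a,P'}$ obeys $v=G(k^2+V+Q^2)v$ and $k^2v=P'^2u_{a,P'}-P^2u_{a,P}$. The resolvent identity gives

$$\chi_a(Q^2)=\chi_a(0)-Q^2G\chi_a(0).\tag{2.5}$$

The spectral function of the current is measured in $e^+e^-$ annihilation. Covariance requires it to be the same for both polarizations, which is our last assumption.

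* **(H4)** The spectral measures of $\chi_T(0)$ and $\chi_L(0)$ with respect to $H$ are $R(s)\,ds/(R_\infty s)$ and $R(s)\,ds/(R_\infty s^2)$.

Appendix C verifies (H1)–(H4) for the cut-off model of [4] and for harmonic confinement. It also realizes every $R(s)$ that has a gap and obeys quark-hadron duality, in the sense that $\int_0^s(R-R_\infty)\,ds'$ is bounded.

With $\psi_T=\chi_T$ and $\psi_L=Q\chi_L$, the cross sections are

$$\sigma_{\gamma^*_ap}=\frac{\alpha R_\infty}{3\pi}\,\sigma^{(\infty)}I_a,\qquad I_a=\langle\psi_a|(1-S)\psi_a\rangle,\qquad I=I_T+I_L.\tag{2.6}$$

The matrix element means the integral of $\frac12|\psi_a(\vec k+\vec l\,)-\psi_a(\vec k)|^2$, averaged over $\vec l$.

**Free quarks.** For free massless quarks at virtuality $p^2$ one has the known result (Appendix A)

$$I_a^0(p^2)=\int dz\,w_a\int\nu_z(dl)\,f_a(l,p),\qquad I^0=I^0_T+I^0_L,\tag{2.7}$$

$$f_T=\Big(p^2+\frac{l^2}2\Big)B-1,\qquad f_L=1-p^2B,\qquad B(l,p)=\int_0^1\frac{d\xi}{p^2+\xi(1-\xi)l^2}.\tag{2.8}$$

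We write $\mathcal B(p^2)=\int dz\,w_L\int\nu_z(dl)\,B$, so that $I_L^0=1-p^2\mathcal B$.

### 2.2 Evaluation of $\sigma_{\gamma^*p}$ at arbitrary $Q^2$

From now on,

$$P^2=Q^2+m^2,\quad K^2=P^2+\Lambda^2,\quad \mathcal L=1+\ln\frac{K^2}{P^2},\quad \mu=\frac{m^2}{\Lambda^2},\quad \epsilon=\frac{m^2\mathcal L}{K^2}.\tag{2.9}$$

Constants implied by $O$ and $\lesssim$ depend only on $A$ and $b$, unless a limit at fixed $Q^2$ is specified. The normalized Adler function is

$$D(Q^2)=\frac{Q^2}{R_\infty}\int\frac{ds\,R(s)}{(s+Q^2)^2}=\frac{d\ln\hat Q^2}{d\ln Q^2}.\tag{2.10}$$

**Substitution rule.** *Assume (2.2) and (H1)–(H4). Then the constant $\hat m^2$ in (1.2) exists, and for all $Q^2\ge0$ and $\Lambda>0$,*

$$I_T=I_T^0(\hat Q^2)+1-D(Q^2)+O(\epsilon),\qquad I_L=D(Q^2)-Q^2\mathcal B(\hat Q^2)+O(\epsilon).\tag{2.11}$$

*The unpolarized cross section obeys*

$$I=I^0(\hat Q^2)\,[1+O(\mu)]+(\hat Q^2-Q^2)\,\mathcal B(\hat Q^2),\tag{2.12}$$

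$$I=I^0(\hat Q^2)\,[1+O(\mu\mathcal L)].\tag{2.13}$$

For the proof, put $\varphi_T=u_{T,P}$ and $\varphi_L=Pu_{L,P}$, so that $|\varphi_a|\lesssim1/P$ and $\|\varphi_L\|=1$. Equation (2.4) becomes

$$\psi_T=\varphi_T+\delta_T,\qquad \psi_L=\frac QP(\varphi_L+\delta_L),\qquad \delta_a=G\big[(m^2-V)\varphi_a+g_a\big],\tag{2.14}$$

with $g_T=j'_T$ and $g_L=Pj'_L$. Appendix B proves

$$|\langle\varphi_a|\delta_a\rangle|+\|\delta_a\|^2\lesssim m^2/P^2,\tag{2.15}$$

$$|\langle S\varphi_a|\delta_a\rangle|+|\langle\delta_a|S\delta_a\rangle|\lesssim\epsilon.\tag{2.16}$$

At low $Q^2$ the interaction can thus change the diagonal term in (2.6) by an amount of order one. Its effect on the off-diagonal term $S$ is suppressed by the saturation scale.

We first evaluate the diagonal term. Let

$$\Delta=\int dz\frac{d^2k}{\pi}\big(|\psi_T|^2-|\varphi_T|^2\big)=2\,\mathrm{Re}\langle\varphi_T|\delta_T\rangle+\|\delta_T\|^2,$$

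and define

$$X(Q^2)=\ln P^2-\Delta+1-\|\psi_L\|^2.\tag{2.17}$$

By (2.15), $X=\ln P^2+O(m^2/P^2)$. By (2.5) and (H4), $\|\psi_L\|^2=D(Q^2)$.

The integral of $|u_{T,m}|^2-|u_{T,P}|^2$ equals $\ln(P^2/m^2)$. The free terms therefore cancel in $X(Q^2)-X(0)$, leaving the integral of $|\chi_T(0)|^2-|\chi_T(Q^2)|^2$, minus $D$. Using (2.5) and (H4) again,

$$X(Q^2)-X(0)=\int ds\frac{R(s)}{R_\infty}\left[\frac1s-\frac{s}{(s+Q^2)^2}-\frac{Q^2}{(s+Q^2)^2}\right]=\frac{Q^2}{R_\infty}\int\frac{ds\,R(s)}{s(s+Q^2)}.$$

Since $e^X/Q^2\to1$, this shows that $\hat m^2=e^{X(0)}$ and $\hat Q^2=e^X$. In particular,

$$P^2\lesssim\hat Q^2\lesssim P^2,\qquad|\hat Q^2-P^2|\lesssim m^2.\tag{2.18}$$

Next we insert (2.14) into (2.6) and use (2.16):

$$I_T=I_T^0(P^2)+\Delta+O(\epsilon),\qquad I_L=D-Q^2\mathcal B(P^2)+O(\epsilon).\tag{2.19}$$

For $p$ comparable to $P$, Appendix A gives

$$\left|\frac{d}{dp^2}\big[I_T^0(p^2)+\ln p^2\big]\right|+p^2\left|\frac{d\mathcal B}{dp^2}\right|\lesssim\frac{\mathcal L}{K^2},\qquad \mathcal B(p^2)\lesssim\frac{\mathcal L^2}{K^2},\qquad I^0(p^2)\gtrsim\frac{\Lambda^2\mathcal L}{K^2}.\tag{2.20}$$

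By (2.17), $\Delta=\ln(P^2/\hat Q^2)+1-D$. The first bound in (2.20), together with (2.18), lets us move the argument in (2.19) from $P^2$ to $\hat Q^2$ at a cost $O(\epsilon)$. This gives (2.11).

The third bound gives $\epsilon\lesssim\mu I^0(\hat Q^2)$, so adding the two equations in (2.11) yields (2.12). The second and third bounds show that the last term of (2.12) is $O(\mu\mathcal L I^0)$. This gives (2.13) and completes the proof.

Each value of $W$ was treated separately. The rule therefore holds for any energy dependence, and with the same $\hat Q^2$ for every target that obeys (2.2).

### 2.3 The photoproduction limit and the meaning of the threshold mass

At $Q^2=0$, the rule equates photoproduction with the free-quark cross section at virtuality $\hat m^2$, where

$$\ln\hat m^2=\lim_{Q^2\to\infty}\left[\ln Q^2-\frac{Q^2}{R_\infty}\int\frac{ds\,R(s)}{s(s+Q^2)}\right].\tag{2.21}$$

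For $R=R_\infty\theta(s-m_0^2)$ one finds $\hat Q^2=Q^2+m_0^2$, which recovers (1.1). For a resonating spectrum, $\hat m$ can lie well below the lowest resonance.

As an illustration, take one narrow resonance and a continuum related by duality, $R/R_\infty=s_0\,\delta(s-m_\rho^2)+\theta(s-s_0)$. Then

$$\hat Q^2=(Q^2+s_0)\exp\Big(-\frac{s_0}{Q^2+m_\rho^2}\Big).\tag{2.22}$$

In the isovector channel $R_\infty=3/2$ and $s_0/m_\rho^2=2\pi^2/\gamma_\rho^2$. The coupling $\gamma_\rho^2/4\pi\cong0.53$ quoted in [4] gives $s_0\cong3m_\rho^2\cong1.8\ \mathrm{GeV}^2$. Hence

$$\hat m^2\cong1.8\,e^{-3}\ \mathrm{GeV}^2\cong0.09\ \mathrm{GeV}^2.\tag{2.23}$$

The fits of [4] gave $m_0^2=0.125\pm0.027\ \mathrm{GeV}^2$ in the model-independent analysis and $0.16\pm0.01\ \mathrm{GeV}^2$ in the GVD/CDP. The estimate (2.23) is crude. It does, however, account for $m_0^2\ll m_\rho^2$ without using photoabsorption data.

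The function (2.22) is not a constant shift. At $Q^2=0.3\ \mathrm{GeV}^2$ it gives $\hat Q^2\cong0.28\ \mathrm{GeV}^2$, while $Q^2+\hat m^2\cong0.39\ \mathrm{GeV}^2$.

### 2.4 A reference to effective quark masses

Many dipole fits use free quarks of mass $m$ and a $z$-independent dipole cross section [10]. The mass term $m^2/y$ is singular at the end points and falls outside (H2). Nevertheless, *(2.13) holds in this case too*, provided the distribution of the unscaled momentum $l_\perp$ obeys (2.2). Equivalently, $\nu_z$ obeys (2.2) with $\Lambda^2$ replaced by $\Lambda^2/y$.

The standard massive wave functions [1,10] give

$$I=\int dz\int\nu_z(dl)\,[w_Tf_T(l,p_z)+c_zf_L(l,p_z)],\quad p_z^2=Q^2+\frac{m^2}y,\quad c_zp_z^2=w_LQ^2+\frac{3m^2}{2y}.\tag{2.24}$$

The exponent in (1.2) is now the one-loop vacuum polarization $\int dz\,w_L\ln(1+yQ^2/m^2)$. Therefore

$$\ln\hat Q^2=\int dz\,w_L\ln p_z^2,\qquad \hat m^2=e^{5/3}m^2.\tag{2.25}$$

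From $y\le\frac14$ and Jensen's inequality, $Q^2+4m^2\le\hat Q^2\le Q^2+6m^2$.

By (A.1) and $0\le-p^2\partial B/\partial p^2\le B$, each of the two quantities

$$f_T(l,p_z)-f_T(l,P)+\ln(p_z^2/P^2),\qquad c_zp_z^2B(l,p_z)-w_LP^2B(l,P)$$

is $O\big((m^2/y)B(l,P)\big)$. Also $w_T-w_L=\frac32\partial_z[y(1-2z)]$, and a partial integration gives

$$\int dz\,(w_T-w_L)\ln p_z^2=\int dz\,(c_z-w_L).$$

Applying (A.4) at each $z$ with the scale $\Lambda^2/y$, we obtain

$$I=I^0(P^2)+\ln\frac{P^2}{\hat Q^2}+O\left(\mu\int dz\,\frac{[1+\ln(1+1/(yv))]^2}{1+yv}\right),\qquad v=\frac{P^2}{\Lambda^2}.\tag{2.26}$$

In the same way, (A.5) gives $I^0(\hat Q^2)\gtrsim\int dz\ln(1+1/(yv))$.

For $v\le1$ the integral in (2.26) is $O(\mathcal L^2)$, while $I^0\gtrsim\mathcal L$. For $v\ge1$ it is $O(v^{-1}\ln(1+v))$, while $I^0\gtrsim v^{-1}\ln(1+v)$. By (2.20), the first two terms of (2.26) equal $I^0(\hat Q^2)[1+O(\mu\mathcal L)]$. This proves (2.13).

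The value $m=0.14$ GeV of [10] corresponds to $\hat m^2\cong0.10\ \mathrm{GeV}^2$. The quark mass of [10] and the threshold mass of [4] thus parametrize the same quantity, (2.21).

## 3 The scaling law confronting other choices of the variable

### 3.1 Low-$x$ scaling for all $Q^2\ge0$

Suppose now, as in [4], that the shape of the dipole cross section does not change with energy. That is, the distribution of $l/\Lambda(W^2)$ is independent of $W$. Then $I^0(p^2)=F(p^2/\Lambda^2)$, and (2.13) becomes

$$\boxed{\ \sigma_{\gamma^*p}(W^2,Q^2)=\frac{\alpha R_\infty}{3\pi}\,\sigma^{(\infty)}(W^2)\,F(\hat\eta)\,\big[1+O(\mu\mathcal L)\big]\ }\tag{3.1}$$

Since $\mathcal L\le1+\ln(1+1/\mu)$, the error is small uniformly in $Q^2$. The target determines $F$, and $e^+e^-$ annihilation determines the numerator of $\hat\eta$.

For the ansatz $l=\Lambda$, (2.8) gives the scaling function of [4],

$$F(v)=\mathcal I_0(v)=\frac12\int_0^1\frac{d\xi}{v+\xi(1-\xi)}=\frac1{\sqrt{1+4v}}\ln\frac{\sqrt{1+4v}+1}{\sqrt{1+4v}-1}.\tag{3.2}$$

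In that case $\mathcal B\lesssim\mathcal L/K^2$ by (A.2), so the error in (3.1) is only $O(\mu)$.

We now hold $Q^2$ fixed and let $\Lambda\to\infty$, measuring masses in units of $m$. The first bound in (2.20) holds for every $P>0$ and can be integrated from $p^2=0$. With (2.11) it gives

$$I=\ln\Lambda^2-X+c-Q^2\mathcal B(\hat Q^2)+O(\Lambda^{-2}\ln\Lambda^2),\qquad X=\ln\hat Q^2.\tag{3.3}$$

The constant $c$ does not depend on $Q^2$, and $\mathcal B\to0$.

### 3.2 Uniqueness of the scaling variable

Consider any competing scaling law

$$I=h\big(\lambda(\Lambda)-\gamma(Q^2)\big)+r(\Lambda,Q^2).\tag{3.4}$$

Here $h$ is arbitrary, $\lambda$ is continuous and tends to infinity with $\Lambda$, and $\gamma$ is continuous and strictly increasing. This permits a new scaling function, a new saturation scale and a new numerator.

*If $r\to0$ at each fixed $Q^2$, then $\gamma$ is a linear function of $\ln\hat Q^2$. In particular, $\gamma=\ln(Q^2+m_0^2)$ is possible if and only if $R(s)=R_\infty\theta(s-m_0^2)$.*

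To see this, take two virtualities and put $d=\gamma_2-\gamma_1$. Since $\lambda$ takes all large values, (3.3) and (3.4) imply

$$\lim_{v\to\infty}[h(v+d)-h(v)]=X_2-X_1.$$

Equal increments of $\gamma$ thus produce equal increments of $X$. By continuity, $X$ is a linear function of $\gamma$, with positive slope.

For $\gamma=\ln(Q^2+m_0^2)$, the condition $\hat Q^2/Q^2\to1$ forces $\hat Q^2=Q^2+m_0^2$. By (2.10),

$$\int\frac{ds\,R(s)}{(s+Q^2)^2}=\frac{R_\infty}{Q^2+m_0^2}.$$

Uniqueness of the Stieltjes transform makes $R$ a step function. The converse follows from (3.1).

The physical $R(s)$ has resonances. Scaling in (1.1) is therefore violated in $I$ by a term that does not vanish at high energy. Relative to $I$ this term is of order $1/\ln\Lambda^2$, whereas the violation in (3.1) falls like a power of $\Lambda$.

### 3.3 Optimality of the error

Assume that the gluon momenta have a non-zero density at the origin:

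$$\bar\nu(t)\equiv\int dz\,w_L\,\nu_z(l^2\le t\Lambda^2)=a_0t+o(t)\quad(t\to0),\qquad a_0>0.\tag{3.5}$$

This holds, for example, for the Gaussian dipole cross section.

*Then no law (3.4) has $r=o(\Lambda^{-2}\ln^2\Lambda^2)$ at each fixed $Q^2$, unless $R$ is a step function.* Since $I\sim\ln\Lambda^2$, the relative order $\mu\mathcal L$ in (3.1) cannot be improved.

We first find the leading correction in (3.3). By (2.8),

$$\Lambda^2\mathcal B(\hat Q^2)=\int\beta\,d\bar\nu,\qquad \beta(t)=\frac2t\,\mathcal I_0(\hat\eta/t),$$

and $\beta$ is decreasing. For fixed $t_0$, (3.2) gives $\beta(t_0)=O(|\ln\hat\eta|)$ and $\int_0^{t_0}\beta\,dt=\ln^2\hat\eta+O(|\ln\hat\eta|)$. Integrate by parts on $[0,t_0]$, use (3.5), and then let $t_0$ be small. The result is $\Lambda^2\mathcal B=(a_0+o(1))\ln^2\hat\eta$.

Write $\tau=\ln\Lambda^2$, $\omega(\tau)=\tau^2e^{-\tau}$ and $Q^2=q(X)$. Equation (3.3) becomes

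$$I=\tau-X+c-a_0\,q(X)\,\omega(\tau)+o(\omega(\tau)).\tag{3.6}$$

Suppose that $r=o(\omega)$. By Section 3.2 we may rescale $h$ and $\lambda$ so that $\gamma=X$. Fix $d>0$, and for each $\tau$ choose $\tau'$ at which $\lambda$ is larger by $d$. The points $(\tau,X)$ and $(\tau',X+d)$ then have the same value of $h$, so

$$\tau'-\tau-d=a_0\,[q(X+d)\,\omega(\tau')-q(X)\,\omega(\tau)]+o\big(\omega(\tau)+\omega(\tau')\big).$$

Hence $\tau'-\tau\to d$ and $\omega(\tau')/\omega(\tau)\to e^{-d}$. It follows that

$$\lim_{\tau\to\infty}\frac{\tau'-\tau-d}{\omega(\tau)}=a_0\,[e^{-d}q(X+d)-q(X)].$$

The left-hand side does not depend on $X$. Differentiating at $d=0$ shows that $q'-q$ is constant, so $Q^2$ is a linear function of $e^X=\hat Q^2$. As in Section 3.2, $R$ is then a step function.

### 3.4 A reference to related work

The closest work is that of Dosch, Gousset and Pirner [9]. They fix a $Q^2$-dependent quark mass from a chosen derivative of the two-point function, and test the approximation numerically on the harmonic oscillator. Their shift depends on the derivative chosen. Equations (2.11)–(2.13) identify a matching that is accurate to a power of the saturation scale, and prove this for a class of interactions.

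Gribov's formula [7] and its QCD version [8] express the black-disc cross section through $R(s)$ and an upper mass cut. They contain the term $-\ln\hat Q^2$ of (3.3), which is therefore not new. What is new is that the same function controls the cross section through the transition region and into colour transparency, with a uniform and optimal error.

The leading logarithm of [4,5] and the limit $\sigma_{\gamma^*p}/\sigma_{\gamma p}\to1$ are confirmed by (3.3). Section 3.2 shows that the variable used there is not correct beyond that logarithm.

Other approaches separate soft from hard masses [11] or modify the photon wave function at large distances [12]. For any such modification that obeys (H1)–(H4), the total cross section depends on it only through $R(s)$, up to relative order $\mu$.

## 4 Conclusion

In the GVD/CDP, low-$x$ scaling extends to real photons without a special gluon-momentum distribution or a special model of confinement. The scaling variable is (1.2). It is unique, the order of its error is optimal, and the fitted threshold mass is replaced by the sum rule (2.21).

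As in [4], hard gluon radiation in the photon wave function is not included. The energy-independent shape of the dipole cross section is an assumption in Section 3, though not in Section 2. We have not evaluated the constants in the error bounds or fitted data. At HERA, where $\Lambda^2$ is a few $\mathrm{GeV}^2$, the power corrections need not be negligible.

## Appendix A

Here we derive (2.8) and (2.20), for arbitrary $P>0$.

Put $E=k^2+p^2$ and $E'=(\vec k+\vec l\,)^2+p^2$. The transverse integrand is

$$\frac12\left|\frac{\vec k}{E}-\frac{\vec k+\vec l}{E'}\right|^2=\frac{p^2+l^2/2}{EE'}-\frac{p^2}{2E^2}-\frac{p^2}{2E'^2},$$

and the longitudinal one is $\frac12p^2(1/E-1/E')^2$. Since $\int d^2k/(\pi EE')=B$, (2.8) follows.

Let $B_2=-\partial B/\partial p^2$. Integrating the $\xi$-derivative of $(1-2\xi)/(p^2+\xi(1-\xi)l^2)$ over $[0,1]$ gives $2B-(l^2+4p^2)B_2=-2/p^2$. Therefore

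$$\frac{\partial}{\partial p^2}\,(f_T+\ln p^2)=p^2B_2.\tag{A.1}$$

Clearly $0\le p^2B_2\le B$. Using $\xi(1-\xi)\ge\xi/2$ for $\xi\le\frac12$,

$$p^2B_2\le\frac4{p^2+l^2},\qquad B\lesssim\frac{\ln(2+l^2/p^2)}{p^2+l^2}.\tag{A.2}$$

From (2.2) and $\nu_z\le1$,

$$\nu_z(P^2+l^2\le t)\le\min\{1,\,(1+A)\,t/K^2\}.\tag{A.3}$$

Partial integration over $t\ge P^2$ then gives

$$\int\frac{\nu_z(dl)}{P^2+l^2}\lesssim\frac{\mathcal L}{K^2},\qquad\int\nu_z(dl)\,B(l,P)\lesssim\frac{\mathcal L^2}{K^2}.\tag{A.4}$$

Together with (A.1) and (A.2), this proves the first two bounds in (2.20).

For the third, integrate $\partial f_T/\partial p^2\le B-1/p^2$ from $p^2$ to infinity, where $f_T$ vanishes. By concavity of the logarithm,

$$f_T\ge\int_0^1d\xi\,\ln\Big(1+\xi(1-\xi)\frac{l^2}{p^2}\Big)\ge\frac16\ln\Big(1+\frac{l^2}{p^2}\Big).$$

At least half of the weight of $\nu_z$ lies at $l^2>\Lambda^2/2A$. Hence

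$$\int\nu_z(dl)\,f_T\ge\frac1{24A}\ln\Big(1+\frac{\Lambda^2}{p^2}\Big).\tag{A.5}$$

Finally, $f_L\ge0$ and $\ln(1+\Lambda^2/P^2)\gtrsim\Lambda^2\mathcal L/K^2$. This gives the third bound.

## Appendix B

Here we prove (2.15) and (2.16), dropping the index $a$. Let $[\delta]$ denote the $L^2(dz)$ norm of $\int|\delta|\,d^2k/\pi$. We first show that

$$\|\delta\|\lesssim\frac mP,\qquad[\delta]\lesssim\frac{m^2}P,\qquad\|k^2\delta\|_K\lesssim m^2\sqrt{\mathcal L}.\tag{B.1}$$

Since $|\varphi|\lesssim1/P$, (2.15) follows at once from (B.1).

**The propagator.** We claim that

$$\|(k^2+P^2)Gf\|_N\lesssim\|f\|_N\qquad(N\ge P).\tag{B.2}$$

Put $Y=1+H/N^2$. From $k^2\le bH$ we have $\|(1+k^2/N^2)^{1/2}v\|\le\sqrt b\,\|Y^{1/2}v\|$. By duality, $\|Y^{-1/2}f\|\le\sqrt b\,\|f\|_N$.

Split $f=f_<+f_>$ by the spectral projections on $H\le N^2$ and $H>N^2$. The first part obeys $\|f_<\|\le\sqrt{2b}\,\|f\|_N$, and $(k^2+P^2)G$ has norm at most $b+1$ by (H1). On the second part $YG\le2/N^2$, so

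$$\|(k^2+P^2)Gf_>\|_N\le N^2\sqrt b\,\|Y^{1/2}Gf_>\|\le2b\,\|f\|_N.$$

This proves (B.2).

**The interaction term.** Take $f=(m^2-V)\varphi$. By (H2) and (2.3),

$$\|f\|_N\lesssim m^2\big(1+\ln(N^2/P^2)\big)^{1/2}.$$

In (B.2), the choice $N=K$ gives the third bound of (B.1) for $Gf$. The choice $N=P$ gives $\|Gf\|\lesssim m^2/P^2$.

For the second bound use $N=2^nP$ on the ring $N/2<|k|\le N$, or on the disc $|k|\le P$ if $n=0$. By the Schwarz inequality this region contributes $O(m^2\sqrt{1+n}/(2^nP))$ to $[Gf]$. The sum over $n$ converges.

**The vertex term.** By (H1) and (H3),

$$\|(k^2+m^2)Gg\|\le(b+1)\,\|Hg\|/P^2\lesssim m^3/P.$$

This gives all three bounds for $Gg$, the second by the Schwarz inequality. Thus (B.1) holds.

**The off-diagonal term.** We now work at fixed $z$, with all norms taken in $\vec k$. Every bound below is linear or bilinear in the three norms of (B.1). The Schwarz inequality in $z$ therefore lets us insert (B.1) after the $z$ integration, and the orders quoted refer to the integrated result.

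In momentum space $S=\int\nu_z(dl)\,C_l$, where $C_l$ averages over translations of length $l$.

The region $l\le2P$ has weight $O(P^2/K^2)$ by (A.3). Its contribution to (2.16) is

$$\lesssim\frac{P^2}{K^2}\Big(\frac{[\delta]}P+\|\delta\|^2\Big)\lesssim\frac{m^2}{K^2}.$$

All remaining $l$ integrals run over $l>2P$. Let $\delta_l$ be the restriction of $\delta$ to $|k|\ge l/2$, and let $\tilde l=\min(l,K)$. By (A.3) and (A.4),

$$\int\frac{\nu_z(dl)}{\tilde l^{\,2}}\lesssim\frac{\mathcal L}{K^2},\qquad \int\nu_z(dl)\,\tilde l^{\,2}\|\delta_l\|^2\lesssim\int\frac{d^2k}\pi\,|\delta|^2\,\frac{\min(k^4,K^4)}{K^2}\lesssim\frac{\|k^2\delta\|_K^2}{K^2}.$$

The Schwarz inequality gives

$$\int\nu_z(dl)\,\|\delta_l\|\lesssim\frac{\sqrt{\mathcal L}}{K^2}\,\|k^2\delta\|_K,\tag{B.3}$$

which is $O(\epsilon)$. Three terms remain to be estimated.

*Quadratic term.* One of $|\vec k|$ and $|\vec k+\vec l\,|$ is at least $l/2$. Hence $|\langle\delta|C_l\delta\rangle|\le2\|\delta\|\,\|\delta_l\|$, and (B.3) bounds the contribution by $O(\epsilon)$.

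*Longitudinal cross term.* We have $|C_l\varphi_L|\lesssim P/l^2$ for $|k|<l/2$, and $\|C_l\varphi_L\|\lesssim1$. Thus

$$|\langle C_l\varphi_L|\delta\rangle|\lesssim P[\delta]/l^2+\|\delta_l\|.$$

By (A.4) and (B.3) the contribution is $O(\epsilon)$.

*Transverse cross term.* The vector $\vec k/(k^2+P^2)$ is the planar Coulomb field of the unit charge with density $P^2/[\pi(k^2+P^2)^2]$. The field remains radial after averaging with $C_l$. By Gauss's law, $|C_l\varphi_T|$ equals $\sqrt{w_T}/|k|$ times the averaged charge inside radius $|k|$.

For $|k|<l/2$ this charge is at most $16k^2P^2/l^4$. There $|C_l\varphi_T|\lesssim P/l^2$, and the contribution is bounded as in the longitudinal case.

For $|k|\ge l/2$ the charge is at most one. Integrating over $l$ first and using (A.3), this region contributes

$$\lesssim\int_{|k|>P}\frac{d^2k}\pi\,\frac{|\delta|}{|k|}\min\Big(1,\frac{k^2}{K^2}\Big)\le\|k^2\delta\|_K\left[\int_{P^2}^\infty\frac{dt}{t^3}\Big(1+\frac t{K^2}\Big)\min\Big(1,\frac{t^2}{K^4}\Big)\right]^{1/2}.$$

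The integral in brackets is $O(\mathcal L/K^4)$, so this is again $O(\epsilon)$. This proves (2.16).

## Appendix C

Here we give examples of (H1)–(H4).

**The model of [4].** Take $m=m_0$, $V=m_0^2\,\theta(m_0^2-k^2)$ and $j'_a=-\theta(m_0^2-k^2)\,j_a^0$. Then $\psi_a$ is the free wave function restricted to $k^2\ge m_0^2$. The assumptions hold with $b=2$ and $R=R_\infty\theta(s-m_0^2)$.

**Harmonic confinement.** Take $m=\kappa$ and $j'_a=0$, with $V=\kappa^4\zeta^2$ for $a=T$ and $V=\kappa^4\zeta^2+2\kappa^2$ for $a=L$.

Condition (H1) follows from $H\ge2\kappa^2$ and $H^2\ge k^4-4\kappa^4$. Condition (H2) follows from $\zeta^2=-\nabla_k^2$ and $\|\nabla_k^2\varphi_a\|\lesssim P^{-2}$.

In both channels the photon couples to the levels $M_n^2=4\kappa^2n$, $n\ge1$. The squared couplings are $4\kappa^2$ for $L$ and $4\kappa^2M_n^2$ for $T$. They come from the values and the slopes of the oscillator eigenfunctions at $\zeta=0$. Thus (H4) holds, with

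$$R=4\kappa^2R_\infty\sum_{n\ge1}\delta(s-M_n^2),\qquad\hat Q^2=4\kappa^2\exp\left[\frac{\Gamma'}{\Gamma}\Big(1+\frac{Q^2}{4\kappa^2}\Big)\right].$$

**A prescribed spectrum.** Let $R\ge0$ vanish below $m^2$, and let $\int_0^s(R/R_\infty-1)\,ds'$ be bounded in absolute value by a multiple of $m^2$. Define

$$\Phi_L(s)=\int_0^s\frac{R}{R_\infty}\,ds',\qquad\Phi_T(s)=\Big(2\int_0^ss'\,\frac{R}{R_\infty}\,ds'\Big)^{1/2}.$$

Both functions differ from $s$ by at most a multiple of $m^2$. For $\Phi_T$ this follows by partial integration.

Take $j'_a=0$ and $H=\Phi_a^{-1}(k^2)$, using the generalized inverse. Then $H\ge m^2$ and $V$ is a bounded function of $k^2$, which gives (H1)–(H3). The change of variable $k^2=\Phi_a(s)$ gives (H4).
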